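# Non-clairvoyant Multiprocessor Scheduling for Norms of Flow Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online scheduling of parallel jobs with arbitrary speedup curves, where the scheduler knows neither the work nor the parallelism of any job. The objective is the $\ell_k$-norm of the flow times. With speed $1+\epsilon$, the best known competitive ratio, due to Edmonds, Im and Moseley, is exponential in $k$. We show that the optimal ratio is $\Theta(k)$ at every constant speed greater than 1. Specifically, for all $k\ge1$ and $0<\epsilon\le1$, we give a deterministic algorithm with ratio $O\big(k\epsilon^{-2}\ln^{1-1/k}(2/\epsilon)\big)$, even for weighted jobs. We also prove that every non-clairvoyant algorithm has ratio $\Omega(k/\epsilon^2)$, even with randomization and unit weights. For total flow time, this determines the optimal ratio to be $\Theta(1/\epsilon^2)$, so the LAPS algorithm of Edmonds and Pruhs is asymptotically optimal.

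**Keywords:** Multiprocessors, Non-clairvoyant scheduling, Speedup curves, Resource augmentation, Competitive analysis, Norms of flow time

## 1 Introduction

A parallel program may use hundreds of processors well at one moment and only one at the next. An operating system usually cannot see these changes, and it does not know how long the program will run. The *speedup curves* model [4, 5] describes this situation. Each job passes through phases with different degrees of parallelism, and a *non-clairvoyant* scheduler [13] observes only arrivals and completions. Too few processors delay a job. Too many waste capacity, and the scheduler cannot see the waste.

In this paper, we measure a schedule by the $\ell_k$-norm of its flow times, where the *flow time* of a job is the time it spends in the system. The case $k=1$ is total flow time, and the limit $k\to\infty$ is maximum flow time. Intermediate values trade average performance against fairness [2]. No constant competitive ratio is possible without extra resources, so we follow Kalyanasundaram and Pruhs [12] and give the algorithm processors of speed $1+\epsilon$.

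For total flow time, Edmonds [4] proved that equi-partitioning has a constant ratio at any fixed speed above 2, and that every non-clairvoyant algorithm has ratio $\Omega(1/\epsilon)$ at speed $1+\epsilon$. Edmonds and Pruhs [7] then introduced LAPS (Latest Arrival Processor Sharing), whose ratio at speed $1+\epsilon$ is $O(1/\epsilon^2)$. For fixed $k>1$, Gupta et al. [9] obtained a constant ratio at speed $k+\epsilon$. Edmonds, Im and Moseley [6] reduced the speed to $1+\epsilon$, with a ratio exponential in $k$.

For the maximum flow time of $n$ jobs, Pruhs, Robert and Schabanel [14] showed that the deterministic ratio with constant processor augmentation is $\Theta(\ln n)$. Taking $n=2^k$ gives a deterministic $\Omega(k)$ lower bound for the $\ell_k$-norm. To our knowledge, two gaps have remained since then: an exponential gap in the dependence on $k$, and a quadratic gap in the dependence on $1/\epsilon$ for total flow time. We close both.

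- We present a deterministic non-clairvoyant algorithm R-LAPS (Ramped LAPS). At speed $1+\epsilon$, its competitive ratio for the weighted $\ell_k$-norm of flow time is at most $144\,\epsilon^{-2}\big(k\ln(12e/\epsilon)\big)^{1-1/k}$.

- We prove that every randomized non-clairvoyant algorithm has ratio $\Omega(k/\epsilon^2)$ at speed $1+\epsilon\le2$, and ratio $\Omega(k)$ at every constant speed.

| | Total flow time | $\ell_k$-norm, fixed $\epsilon$ | $\ell_k$-norm, all $k$ and $\epsilon$ |
|---|---|---|---|
| Upper bound | $O(1/\epsilon^2)$, also [7] | $O(k)$ | $O\big(k\epsilon^{-2}\ln^{1-1/k}(2/\epsilon)\big)$ |
| Lower bound | $\Omega(1/\epsilon^2)$ | $\Omega(k)$ | $\Omega(k/\epsilon^2)$ |

*Table 1: Our bounds at speed $1+\epsilon$. The lower bounds allow randomization.*

As Table 1 shows, a factor of $\ln^{1-1/k}(2/\epsilon)$ still separates the bounds when $k>1$ and $\epsilon\to0$.

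R-LAPS uses several known ingredients. It favors recent arrivals, as in [7], and weights a job by the $(k-1)$'th power of its age, as in [6, 9]. It also limits the share of a job according to the total weight of older jobs. This quantity serves as a price in [8, 10, 11], and for $k=1$ our limits are essentially those of the Capped Price Allocation rule of Jäger, Lindermayr and Zondervan [11].

The new ingredient is to make the limit proportional to $S^{1-1/k}$, where $S$ is the service that the job has already received. A job must therefore build up its share, which keeps its waste small relative to its service. The analysis needs no potential function.

Section 2 states the model. Section 3 describes and analyzes R-LAPS, Section 4 proves the lower bounds, and Section 5 discusses the remaining gap.

## 2 Models and Objective Functions

There are $n$ jobs $J_1,\dots,J_n$, indexed so that their release times satisfy $r_1\le\dots\le r_n$. Job $J_j$ has a weight $w_j>0$ and consists of finitely many phases, which are executed in order. Each phase has a positive amount of work and a *speedup curve* $\Gamma:[0,\infty)\to[0,\infty)$. The curve is non-decreasing, and $\Gamma(x)/x$ is positive and non-increasing for $x>0$.

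We normalize the capacity of the machine to 1. A schedule gives each job a share $x_j(t)\ge0$ at time $t$, subject to $\sum_jx_j(t)\le1$. At *speed* $s\ge1$, the current phase of $J_j$ progresses at rate $s\Gamma(x_j(t))$. All our results also hold under *processor augmentation*, where the rate is $\Gamma(sx_j(t))\le s\Gamma(x_j(t))$.

Let $c_j$ be the completion time of $J_j$ and $f_j=c_j-r_j$ its flow time. The job is *active* when $r_j<t<c_j$, and its share is zero at other times. Its *age* is $a_j(t)=t-r_j$, and its *attained service* is $S_j(t)=\int_{r_j}^tx_j(u)\,du$. For a real $k\ge1$, the objective is
$$\|f\|=\Big(\sum_jw_jf_j^k\Big)^{1/k}.$$
We use the same weighted norm for any vector indexed by the jobs.

A non-clairvoyant algorithm knows $k$ and $s$, learns the weight of a job at its release, and is told when the job completes. It learns nothing else about the job. It is *$\rho$-competitive at speed $s$* if $\mathbb E\|f\|\le\rho\cdot\mathrm{OPT}$ on every instance, where OPT is the best objective value achievable offline at speed 1. The expectation is over the random choices of the algorithm, if any.

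## 3 Weighted Norms of Flow Time

We first relate the service given by an online schedule to that given by an offline one. We then define R-LAPS and bound its competitive ratio.

### 3.1 Preliminaries

Fix any unit-speed schedule, with shares $x_j^*$, completion times $c_j^*$ and flow times $f_j^*$. Let $p_j=\int x_j^*(t)\,dt$. Unstarred symbols refer to the online schedule. The offline schedule executes every job with $j\ge i$ and $c_j^*\le c_i$ inside $[r_i,c_i]$, so
$$\sum_{j\ge i:\ c_j^*\le c_i}p_j\le f_i\qquad\text{for every }i.\tag{1}$$

The next lemma splits the online service of a job into two parts. One lasts a short time, and the other has small volume. It is a fractional form of the reduction to sequential and fully parallel phases in [4, 7].

**Lemma 1.** *Suppose that a schedule at speed $s$ gives every active job a positive share. For each job $J_j$ there is a function $\chi_j:(r_j,c_j)\to[0,1]$ such that $\chi_j(t)=1$ for $t\le c_j^*$, and*
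$$\int\chi_j\,dt\le2f_j^*,\qquad\int(1-\chi_j)x_j\,dt\le\frac{p_j}{s}.$$

*Proof.* Consider a phase with work $v$ and curve $\Gamma$. Suppose that the offline schedule spends time $\theta$ and service $\pi$ on it. For all $z>0$ and $x\ge0$, the assumptions on $\Gamma$ give $\Gamma(x)\le\Gamma(z)(1+x/z)$. Integrating over the offline execution of the phase gives $v\le\Gamma(z)(\theta+\pi/z)$.

The online rate is at least $\Gamma(sx_j(t))$. Taking $z=sx_j(t)$ and integrating over the online execution of the phase, we get
$$\int\frac{dt}{\theta+\pi/(sx_j(t))}\le1.$$
During this phase, put $\chi_j(t)=\theta/\big(\theta+\pi/(sx_j(t))\big)$. The phase then contributes at most $\theta$ to $\int\chi_j$ and at most $\pi/s$ to $\int(1-\chi_j)x_j$. Over all phases, these bounds sum to $f_j^*$ and $p_j/s$.

Finally, raise $\chi_j(t)$ to 1 for $t\le c_j^*$. This adds at most $f_j^*$ to the first integral and does not increase the second. ∎

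We set $\chi_j(t)=0$ when $J_j$ is not active.

### 3.2 Non-clairvoyant Algorithm: R-LAPS

Let $0<\epsilon\le1$ and $\beta=\epsilon/12$. For an active job $J_j$, define
$$W_j(t)=\sum_{i\le j:\ J_i\text{ active}}w_i\,a_i(t)^{k-1},\qquad d_j(t)=\frac1\beta\,\big(kS_j(t)\big)^{1-1/k}\Big(\frac{w_j}{W_j(t)}\Big)^{1/k}.\tag{2}$$
We call $d_j(t)$ the *request* of the job. Algorithm 1 grants requests from the latest job to the earliest. It also divides a fraction $\beta$ of the machine equally, so that a job with no attained service can start.

> **Algorithm 1: R-LAPS**
>
> **Input:** the weights, ages and attained services of the $n_t$ jobs active at time $t$.
>
> **Output:** a share $x_j(t)$ for each active job.
>
> 1. Set $C=1-\beta$.
> 2. For each active job $J_j$, in decreasing order of $j$:
>    - set $y_j(t)=\min\{d_j(t),C\}$ and subtract $y_j(t)$ from $C$;
>    - allocate $x_j(t)=y_j(t)+\beta/n_t$.

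Between arrivals and completions, the equations $S_j'=x_j$ can be solved one at a time, starting with the latest job. Each right-hand side is bounded, measurable in $t$ and continuous in $S_j$, so a solution exists. For definiteness we take the largest one. Every active job has share at least $\beta/n$, so all jobs complete and Lemma 1 applies. We set $y_j(t)=0$ for inactive jobs.

We use the distinction between satisfied and deprived jobs that is familiar from analyses of equi-partitioning [3, 15]. An active job $J_i$ is *satisfied* at time $t$ if $y_i(t)=d_i(t)$, and *deprived* otherwise. By construction,
$$\sum_{j\ge i}y_j(t)=1-\beta\quad\text{whenever }J_i\text{ is deprived}.\tag{3}$$

#### 3.2.1 Performance for Jobs with Arbitrary Speedup Curves

Let $\tau_i$ be the total time for which $J_i$ is satisfied. Also define
$$\omega_i=\sum_{j\ge i}\int_{r_i+\beta f_i}^{c_i}\chi_j(t)\,y_j(t)\,dt.$$
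Informally, $\omega_i$ is the service that may have been wasted on $J_i$ and later jobs while $J_i$ was active, ignoring the first $\beta$ fraction of its life. These two quantities control the flow time.

**Lemma 2.** *If $s\ge1+\epsilon$, then $4\beta f_i\le\tau_i+\omega_i$ for every job $J_i$.*

*Proof.* Within $[r_i+\beta f_i,c_i]$, the job is deprived for at least $(1-\beta)f_i-\tau_i$ time. By (3),
$$(1-2\beta)f_i-\tau_i\le\sum_{j\ge i}\int_{r_i+\beta f_i}^{c_i}y_j\,dt\le\omega_i+\sum_{j\ge i}\int_{r_i}^{c_i}(1-\chi_j)x_j\,dt.$$
By Lemma 1, a job with $c_j^*>c_i$ contributes nothing to the last sum, and any other job contributes at most $p_j/s$. By (1), the sum is at most $f_i/s$. The claim follows because $1-1/s\ge\epsilon/2=6\beta$. ∎

We next bound the satisfied time. The requests are chosen so that $S_j^{1/k}$ grows at a guaranteed rate while $J_j$ is satisfied.

**Lemma 3.** $\|\tau\|\le2\|f^*\|+\frac32\beta\|f\|$.

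*Proof.* Let $R_j=\sum_{i\le j:\ c_i\ge c_j^*}w_if_i^{k-1}$. We first show that
$$\tau_j\le2f_j^*+\beta\Big(\frac{k\,p_jR_j}{w_j}\Big)^{1/k}.\tag{4}$$
This is immediate if $c_j\le c_j^*$, so assume otherwise. For $c_j^*<t<c_j$, every job counted in $W_j(t)$ is counted in $R_j$, and its age is at most its flow time. Hence $W_j(t)\le R_j$.

Let $G(t)=\int_{r_j}^t(1-\chi_j)x_j\,du$, so that $G(t)\le S_j(t)$ and $G(c_j)\le p_j$. Since $x_j>0$, we have $\chi_j=1$ almost everywhere on the initial interval where $G=0$. Any time with $G(t)>0$ is later than $c_j^*$. At almost every such time at which $J_j$ is satisfied, (2) gives
$$\frac{d}{dt}(kG)^{1/k}=\frac{(1-\chi_j)x_j}{(kG)^{1-1/k}}\ge\frac{(1-\chi_j)d_j}{(kS_j)^{1-1/k}}\ge\frac{1-\chi_j}{\beta}\Big(\frac{w_j}{R_j}\Big)^{1/k}.$$
Since $G$ is non-decreasing, the integral of $1-\chi_j$ over the satisfied times is at most $\beta(kp_jR_j/w_j)^{1/k}$. The integral of $\chi_j$ is at most $2f_j^*$, which proves (4).

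Exchanging the order of summation and using (1), we have
$$\sum_jp_jR_j=\sum_iw_if_i^{k-1}\sum_{j\ge i:\ c_j^*\le c_i}p_j\le\|f\|^k.$$
By (4) and the triangle inequality, $\|\tau\|\le2\|f^*\|+\beta k^{1/k}\|f\|$. Finally, $k^{1/k}\le e^{1/e}<3/2$. ∎

It remains to bound the waste. The difficulty is that waste must be weighed by the final flow times of the waiting jobs, while the algorithm sees only their current ages. The factor $S_j^{1-1/k}$ in the request compensates for this difference. Put $\Lambda=1+\ln(1/\beta)$.

**Lemma 4.** $\displaystyle\sum_iw_if_i^{k-1}\omega_i\le\frac2\beta(k\Lambda)^{1-1/k}\,\|f^*\|\,\|f\|^{k-1}$.

*Proof.* Let $V_j(t)=\{i\le j:\ r_i+\beta f_i\le t<c_i\}$. The left-hand side equals
$$\sum_j\int\chi_j(t)\,y_j(t)\sum_{i\in V_j(t)}w_if_i^{k-1}\,dt.\tag{5}$$
For $i\le j$, define
$$g_{ij}=\int_{r_i}^{c_i}\frac{x_j(u)}{\max\{u-r_i,\ \beta f_i\}}\,du,\qquad Q_j=\sum_{i\le j}w_if_i^k\,g_{ij}.$$
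The shares sum to at most 1, so $\sum_{j\ge i}g_{ij}\le\int_0^{f_i}da/\max\{a,\beta f_i\}=\Lambda$. Therefore
$$\sum_jQ_j\le\Lambda\|f\|^k.\tag{6}$$

Fix a time $t$ at which $J_j$ is active, and let $i\in V_j(t)$. Then $[r_j,t]\subseteq[r_i,c_i]$, and the denominator in $g_{ij}$ is at most $a_i(t)$ for $u\le t$. Hence
$$S_j(t)/a_i(t)\le g_{ij}.\tag{7}$$
All jobs in $V_j(t)$ are counted in $W_j(t)$, so Hölder's inequality gives
$$\sum_{i\in V_j(t)}w_if_i^{k-1}=\sum_{i\in V_j(t)}\big(w_ia_i(t)^{k-1}\big)^{1/k}\Big(\frac{w_if_i^k}{a_i(t)}\Big)^{1-1/k}\le W_j(t)^{1/k}\Big(\sum_{i\in V_j(t)}\frac{w_if_i^k}{a_i(t)}\Big)^{1-1/k}.$$
For $k=1$, factors with exponent zero are read as 1. Multiplying by $y_j(t)\le d_j(t)$ cancels $W_j(t)$, and (7) yields
$$y_j(t)\sum_{i\in V_j(t)}w_if_i^{k-1}\le\frac1\beta\,w_j^{1/k}(kQ_j)^{1-1/k}.$$
This bound does not depend on $t$. By Lemma 1 and a second use of Hölder's inequality, (5) is at most
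$$\frac2\beta\sum_jw_j^{1/k}f_j^*\,(kQ_j)^{1-1/k}\le\frac2\beta\,\|f^*\|\Big(k\sum_jQ_j\Big)^{1-1/k}.$$
Substituting (6) completes the proof. ∎

Lemmas 2, 3 and 4 together give the competitive ratio.

**Theorem 1.** *For all $k\ge1$ and $0<\epsilon\le1$, R-LAPS at any speed $s\ge1+\epsilon$ is*
$$\frac{144}{\epsilon^2}\Big(k\ln\frac{12e}{\epsilon}\Big)^{1-1/k}\text{-competitive}$$
*for the weighted $\ell_k$-norm of flow time.*

*Proof.* Multiply the inequality of Lemma 2 by $w_if_i^{k-1}$ and sum over $i$. Hölder's inequality gives $\sum_iw_if_i^{k-1}\tau_i\le\|\tau\|\,\|f\|^{k-1}$. Applying Lemmas 3 and 4 and dividing by $\|f\|^{k-1}$, we obtain
$$4\beta\|f\|\le\frac32\beta\|f\|+\Big(2+\frac2\beta(k\Lambda)^{1-1/k}\Big)\|f^*\|.$$
Since $2\le1/(2\beta)$ and $k\Lambda\ge1$, it follows that $\|f\|\le\beta^{-2}(k\Lambda)^{1-1/k}\|f^*\|$. ∎

#### 3.2.2 Performance for DAG Jobs and for Maximum Flow Time

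The speedup curves entered the analysis only through Lemma 1. Theorem 1 therefore also holds when each job is a directed acyclic graph of sequential tasks on $P$ processors, as in [1]. A job with share $x$ and $h$ ready tasks runs each of them at rate $s\min\{1,Px/h\}$ by time sharing. While $Px\ge h$, its longest remaining path shrinks at rate $s$, so this case lasts for at most $f_j^*$ time. At other times its work decreases at rate $sPx$, so it receives at most $p_j/s$ service in total at those times. Lemma 1 thus holds with $\chi_j(t)=1$ when $Px\ge h$ or $t\le c_j^*$, and $\chi_j(t)=0$ otherwise.

The theorem also covers the maximum weighted flow time $\max_jw_jf_j$, provided that a bound $n\ge3$ on the number of jobs is known. Run R-LAPS with $k=\ln n$ and weights $w_j^k$. The resulting norm is within a factor $e$ of $\max_jw_jf_j$, so the ratio is $O(\ln n)$ for fixed $\epsilon$.

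## 4 Lower Bounds for Any Non-clairvoyant Algorithm

We first construct random jobs that cannot be finished quickly without waste. Their sizes cover a range exponential in $k$, in the spirit of the deterministic lower bound in [14]. One group of these jobs gives the factor $k$, and nesting groups over $\Theta(1/\epsilon)$ time scales gives the factor $1/\epsilon^2$.

All weights in this section are 1. We fix a randomized algorithm that is $\rho$-competitive at speed $s$. For any distribution over instances, it satisfies
$$\mathbb E\big[\|f\|/\mathrm{OPT}\big]\le\rho.\tag{8}$$
An instance with one job shows that $\rho\ge1/s$.

### 4.1 Preliminaries

Let $Z$ have density $\kappa z^{-2}$ on $[1,e^k]$, where $\kappa=1/(1-e^{-k})$. Then $\mathbb EZ=\kappa k$. For all $u\ge0$ and $\lambda\ge1$, integration gives
$$\mathbb E\big[Z\cdot\mathbf 1\{u\le Z\le\lambda u\}\big]\le\frac{\ln\lambda}{k}\,\mathbb EZ.\tag{9}$$
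The same inequality holds for any positive multiple of $Z$.

Fix $0<\xi\le1/2$. Our instances consist of disjoint time intervals called *slots*. At the start of a slot with length $b$ and *multiplicity* $\nu$, we release $\nu$ jobs. Each such job $J_j$ has two phases:

1. a parallel phase with $\Gamma(x)=x$ and work $q_j=(1-\frac\xi2)\frac b\nu\cdot\frac{Z_j}{\mathbb EZ}$, where the $Z_j$ are independent copies of $Z$;
2. a sequential phase with $\Gamma(x)=\min\{1,Px\}$ and work $sb$.

Here $P=\lceil4n/\xi\rceil$ plays the role of the number of processors. We call $q_j$ the *size* of the job and write $b_j$ for the length of its slot. Since $\mathbb EZ\ge1$,
$$q_j\le e^kb/\nu.\tag{10}$$
A slot of length $b$ is *regular* if the total size of its jobs lies in $[(1-\xi)b,\ (1-\xi/4)b]$.

**Lemma 5.** *A slot of multiplicity $\nu$ is irregular with probability at most $16e^k/(\nu\xi^2)$. If all slots are regular, some unit-speed schedule gives every job flow time at most $(s+1)b_j$.*

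*Proof.* The total size in a slot has mean $(1-\xi/2)b$. By (10), its variance is at most $e^kb^2/\nu$. Chebyshev's inequality gives the first claim.

For the second claim, give share $1/P$ to each job in its sequential phase. This uses at most $\xi/4$ of the machine, and the remainder completes the parallel phases of each slot within that slot. Each sequential phase then takes $sb_j$ time. ∎

Let $A_j(t)=sS_j(t)$ be the amount of parallel work that the service given to $J_j$ could have completed by time $t$. Fix $\gamma,\delta>0$ and a deterministic *inspection time* $t_j>r_j$. We call the job

- *overserved* if $A_j(t_j)\ge(1+\delta)q_j$;
- *underserved* if $A_j(t_j)\le q_j/(1+\gamma)$;
- *matched* otherwise.

An underserved job is still active at its inspection time. The next lemma shows that matched jobs account for little of the total size, unless the inspection is late.

**Lemma 6.** *If $t_j-r_j\le Hb_j$ for a positive integer $H$, then*
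$$\mathbb E\big[q_j\cdot\mathbf 1\{J_j\text{ is matched}\}\big]\le\frac{H\ln(1+\delta)+\ln(1+\gamma)}{k}\,\mathbb Eq_j.$$

*Proof.* Condition on the random choices of the algorithm and on the sizes of all other jobs. Let $\bar A(t)$ be the value of $A_j(t)$ in a run where $J_j$ is too large to finish its parallel phase by $t_j$. The algorithm is non-clairvoyant, so for every value of $q_j$ the actual run agrees with this run until $J_j$ completes.

If $q_j>\bar A(t_j)$, then $A_j(t_j)=\bar A(t_j)$. In this case the job is matched only if
$$\bar A(t_j)<q_j<(1+\gamma)\bar A(t_j).$$

Otherwise, put $u_h=\min\{r_j+hb_j,\ t_j\}$ for $0\le h\le H$, and take the least $h\ge1$ with $\bar A(u_h)\ge q_j$. The parallel phase ends after $u_{h-1}$, and the sequential phase takes at least $b_j$ time. Hence the job is still active at $u_h$, and $A_j(t_j)\ge\bar A(u_h)$. It is then matched only if
$$\bar A(u_h)/(1+\delta)<q_j\le\bar A(u_h).$$

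Thus the size of a matched job lies in one of $H+1$ intervals that do not depend on $q_j$. Applying (9) to each interval proves the lemma. ∎

### 4.2 Lower Bound for Any Constant Speed

A single run of consecutive slots already forces a ratio linear in $k$.

**Theorem 2.** *At any speed $s\ge1$, every randomized non-clairvoyant algorithm has competitive ratio $\Omega\big(k/(s\ln(2s))\big)$ for the $\ell_k$-norm of flow time.*

*Proof.* Set $\xi=1/2$, $\gamma=1$, $\delta=20s$ and $K=\lfloor k/(100\ln(1+\delta))\rfloor$. If $K=0$, the claim follows from $\rho\ge1/s$. Otherwise, divide $[0,K]$ into $K$ unit slots of multiplicity $\nu=\lceil256Ke^k\rceil$. Inspect all $n=K\nu$ jobs at time $2K$.

By Lemma 5, all slots are regular with probability at least $3/4$. By Lemma 6 with $H=2K$, the matched jobs have expected total size at most $0.03K$. So with probability at least $1/2$, all slots are regular and the matched jobs have total size at most $0.12K$.

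Consider such an outcome. The jobs have total size at least $K/2$. Since $\sum_jA_j(2K)\le2sK$, the overserved jobs have total size at most $K/10$. The underserved jobs therefore have total size at least $K/4$. By (10), there are at least $n/(4e^k)$ of them, and each has flow time at least $K$.

Hence $\|f\|\ge Kn^{1/k}/(4e)$, while Lemma 5 gives $\mathrm{OPT}\le(s+1)n^{1/k}$. By (8), $\rho\ge K/(8e(s+1))$. ∎

In the same outcomes, the maximum flow time is at least $K/(s+1)$ times the optimum, and the instance has $e^{O(k)}$ jobs. So the $\Omega(\ln n)$ lower bound of [14] for maximum flow time also holds for randomized algorithms, at every constant speed.

### 4.3 Lower Bound for Speed Close to One

When $s$ is close to 1, the algorithm has little spare capacity. We follow each group of jobs with a long period that is almost filled by much smaller jobs. The algorithm cannot overserve many groups, and it cannot catch up on the jobs that it underserves.

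**Theorem 3.** *For all $k\ge1$ and $0<\epsilon\le1$, every randomized non-clairvoyant algorithm at speed $1+\epsilon$ has competitive ratio $\Omega(k/\epsilon^2)$ for the $\ell_k$-norm of flow time. The implied constant is absolute.*

*Proof.* By Theorem 2, we may assume that $\epsilon\le10^{-3}$. Set
$$m=\Big\lfloor\frac1{1000\epsilon}\Big\rfloor,\quad K=\Big\lfloor\frac{km}{1600}\Big\rfloor,\quad\delta=\frac{20}m,\quad\gamma=\frac1{80},\quad\xi=\frac\epsilon{15}.$$
If $K=0$, then $k/\epsilon^2$ is bounded by an absolute constant, and $\rho\ge1/2$ suffices. So assume that $K\ge1$. Let $M$ be a multiple of $m+1$ with $M\ge24e\rho/\xi^2$.

*The instance.* A level-$\ell$ slot has length $M^\ell$. A level-0 *block* is one level-0 slot. For $\ell\ge1$, a level-$\ell$ block consists of

- a *head*, made of $K$ consecutive level-$\ell$ slots, followed by
- a *tail* of length $mKM^\ell$, tiled by level-$(\ell-1)$ blocks.

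The tiling is possible because $m+1$ divides $M$. The instance is one level-$m$ block, which occupies an interval $[0,T]$. Its slots partition this interval, and the level-0 slots cover a fraction $(m/(m+1))^m\le1/2$ of it.

A slot of length $b$ has multiplicity $\lceil Nb^{1-k}\rceil$. We choose $N$ so large that $Nb^{1-k}\ge1$ for every slot and, by Lemma 5, all slots are regular with probability at least $3/4$. A job released in a slot of positive level is called a *head job*. It is inspected at the end of the head that contains its slot.

*Choice of an outcome.* By Lemma 6 with $H=K$, the matched head jobs have expected total size at most $(K\delta+\gamma)T/k\le T/40$. By Markov's inequality and (8), each of the following statements fails with probability at most $1/4$:

- all slots are regular;
- the matched head jobs have total size at most $T/10$;
- $\|f\|\le4\rho\cdot\mathrm{OPT}$.

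Fix an outcome in which all three hold. The rest of the proof is deterministic.

*Jobs with long flow times.* Lemma 5 gives
$$\mathrm{OPT}^k\le\sum_{\text{slots}}2Nb^{1-k}(3b)^k=2\cdot3^kNT.$$
By (10), $q_j\le e^kb_j^k/N$. For every $D>0$, it follows that
$$\sum_{j:\ f_j\ge Db_j}q_j\le\frac{e^k\|f\|^k}{ND^k}\le2\Big(\frac{12e\rho}{D}\Big)^kT.\tag{11}$$
Call a job a *straggler* if $f_j\ge\xi Mb_j$. By (11) and the choice of $M$, the stragglers have total size at most $2(\xi/2)^kT\le\xi T$.

*Tails are almost full.* Consider a block $I$ of level $\ell\ge1$. Let $L_I$ be the length of its tail, and let $U_I$ be the total size of the stragglers released in that tail. By regularity, the jobs released in the tail have total size at least $(1-\xi)L_I$.

Any of these jobs that is not a straggler has flow time less than $\xi M^\ell\le\xi L_I$. If it is unfinished when the block ends, its slot therefore lies in the last $\xi L_I$ time units of the block. The jobs of those slots have total size at most $\xi L_I$. Hence the jobs that are both released and completed in the tail have total size at least
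$$(1-2\xi)L_I-U_I.\tag{12}$$

*Overserved jobs.* Let $X$ be the total size of the overserved head jobs. A job completed by time $T$ has $A_j(T)\ge q_j$, and an overserved job has $A_j(T)\ge(1+\delta)q_j$. Applying (12) to the level-$m$ block gives
$$(1+\epsilon)T\ge\sum_jA_j(T)\ge(1-2\xi)\frac{m}{m+1}T-\xi T+\delta X.$$
Thus $\delta X\le\big(\epsilon+3\xi+\frac1{m+1}\big)T\le2T/m$, and so $X\le T/10$.

*Underserved jobs that finish within their blocks.* An underserved job from the head of block $I$ has at least $q_j/81$ parallel work left when the tail begins. The machine can complete at most $(1+\epsilon)L_I$ parallel work during the tail. By (12), at most $(\epsilon+2\xi)L_I+U_I$ of this is available to jobs from the head.

Tails of the same level are disjoint. Over all $m$ positive levels, we therefore have $\sum_IL_I\le mT$ and $\sum_IU_I\le m\xi T$. So the underserved head jobs that finish within their own blocks have total size at most
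$$81m(\epsilon+3\xi)T\le81\cdot1.2\cdot10^{-3}\,T<T/10.$$

*The remaining jobs.* The head jobs have total size at least $(1-\xi)T/2\ge4T/10$. Remove the matched jobs, the overserved jobs, and the underserved jobs that finish within their own blocks. The jobs that remain have total size at least $T/10$. Each of them is active throughout the tail of its block, so it has $f_j\ge mKb_j$.

Applying (11) with $D=mK$ gives $1/10\le2\big(12e\rho/(mK)\big)^k$, and hence $\rho\ge mK/(240e)$. Since $K\ge km/3200$ and $m\ge1/(2000\epsilon)$, we conclude that $\rho=\Omega(k/\epsilon^2)$. ∎

## 5 Discussions and Conclusion

We have shown that the optimal non-clairvoyant competitive ratio for the $\ell_k$-norm of flow time with arbitrary speedup curves is $\Theta(k)$ at every constant speed above 1. For total flow time at speed $1+\epsilon$, it is $\Theta(1/\epsilon^2)$. Both statements hold for deterministic and randomized algorithms, with or without weights.

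For $k>1$, we have not determined the exact dependence on $\epsilon$, since Theorems 1 and 3 differ by a factor of order $\ln^{1-1/k}(2/\epsilon)$. This factor enters only through (6), where every doubling of a job's age from $\beta f_i$ to $f_i$ contributes equally. We conjecture that the optimal ratio is $\Theta(k/\epsilon^2)$ throughout.

Our lower bounds rely on the scheduler being unable to see that a job has become sequential. They do not apply to a scheduler that observes the number of ready tasks in a DAG job, and it would be interesting to know how much that information improves the ratio.

## References

[1] K. Agrawal, J. Li, K. Lu and B. Moseley. Scheduling parallel DAG jobs online to minimize average flow time. *SODA*, 2016.

[2] N. Bansal and K. Pruhs. Server scheduling to balance priorities, fairness, and average quality of service. *SIAM Journal on Computing*, 39(7), 2010.

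[3] X. Deng, N. Gu, T. Brecht and K. Lu. Preemptive scheduling of parallel jobs on multiprocessors. *SIAM Journal on Computing*, 30(1), 2000.

[4] J. Edmonds. Scheduling in the dark. *Theoretical Computer Science*, 235(1), 2000.

[5] J. Edmonds, D. D. Chinn, T. Brecht and X. Deng. Non-clairvoyant multiprocessor scheduling of jobs with changing execution characteristics. *Journal of Scheduling*, 6(3), 2003.

[6] J. Edmonds, S. Im and B. Moseley. Online scalable scheduling for the $\ell_k$-norms of flow time without conservation of work. *SODA*, 2011.

[7] J. Edmonds and K. Pruhs. Scalably scheduling processes with arbitrary speedup curves. *ACM Transactions on Algorithms*, 8(3), Article 28, 2012.

[8] N. Garg, A. Gupta, A. Kumar and S. Singla. Non-clairvoyant precedence constrained scheduling. *ICALP*, 2019.

[9] A. Gupta, S. Im, R. Krishnaswamy, B. Moseley and K. Pruhs. Scheduling jobs with varying parallelizability to reduce variance. *SPAA*, 2010.

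[10] S. Im, J. Kulkarni, K. Munagala and K. Pruhs. SelfishMigrate: A scalable algorithm for non-clairvoyantly scheduling heterogeneous processors. *FOCS*, 2014.

[11] S. Jäger, A. Lindermayr and B. Zondervan. Nonclairvoyant polytope scheduling via monotone prices. arXiv:2612.44681.

[12] B. Kalyanasundaram and K. Pruhs. Speed is as powerful as clairvoyance. *Journal of the ACM*, 47(4), 2000.

[13] R. Motwani, S. Phillips and E. Torng. Nonclairvoyant scheduling. *Theoretical Computer Science*, 130(1), 1994.

[14] K. Pruhs, J. Robert and N. Schabanel. Minimizing maximum flowtime of jobs with arbitrary parallelizability. *WAOA*, 2010.

[15] H. Sun, Y. He, W.-J. Hsu and R. Fan. Energy-efficient multiprocessor scheduling for flow time and makespan. arXiv:1010.4110.
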